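\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{Tr}

\title[Many-body RAGE without a lower bound]{A many-body RAGE theorem for Hamiltonians unbounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lampart and Lewin proved that the long time average of an $N$-body evolution consists of bound states of $0\leq n\leq N$ particles, provided that the one-body operator is bounded from below. They asked what happens without this bound. We prove a theorem for arbitrary self-adjoint one-body operators which contains theirs. It involves one new condition at high energy, which cannot be dropped when $N\geq3$. We also determine exactly the bounded interactions for which the conclusion holds with every one-body operator. The result is then proved for Coulomb systems in constant fields, for $N$ Dirac particles with a point nucleus and a continuous pair potential vanishing at infinity, and for every self-adjoint realization of the two-body Dirac--Coulomb operator.
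\end{abstract}

\maketitle

\section{Introduction and main results}

The RAGE theorem of Ruelle~\cite{Ruelle}, Amrein--Georgescu~\cite{AG} and Enss~\cite{Enss} describes the long time average of a quantum evolution. For any self-adjoint operator $H$ and any state $\Gamma$, the weak-$\ast$ limit of the ergodic mean
$$M(T)=\frac1T\int_0^Te^{-itH}\,\Gamma\,e^{itH}\,dt$$
is a combination of projections on eigenvectors of $H$. Consider now the Hamiltonians
\begin{equation}\label{eq:Hn}
H_n=H_n^0+\sum_{1\leq j<\ell\leq n}w_{j\ell},\qquad H_n^0=\sum_{j=1}^nh_j,
\end{equation}
on the symmetric or antisymmetric powers $\gH^n$ of a separable Hilbert space $\gH$, with $H_0=H_0^0=0$. For $H=H_N$ the theorem misses most of what happens, since one escaping particle is enough to make the limit vanish.

Lampart and Lewin~\cite{LL} found a many-body version. In the geometric topology of~\cite{Lewin}, which remembers the particles that stay, every limit point of $M(T)$ is a mixture of bound states of $H_0,\dots,H_N$. Their assumptions are
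\begin{equation}\label{eq:LL}
\begin{gathered}
h>1,\qquad \pm w\leq\eps H_2^0+C_\eps\quad\text{for all }\eps>0,\\
(K_1+K_2)(H_2^0)^{-1/2}\,w\,(H_2^0)^{-1/2}\ \text{ is compact for all compact }K.
\end{gathered}
\end{equation}
They state as an open problem the case where $h$ is not bounded from below. This is the case for the Dirac operator, and for particles in an electric field or in a Penning trap. The closest later results that we know are those of Buchholz~\cite{Buchholz} and Siebert~\cite{Siebert} on algebras of observables preserved by non-relativistic dynamics with regular pair potentials.

In this paper we solve that problem. There is a real obstruction to overcome. If $h$ is unbounded in both directions, two particles can reach the energies $+\infty$ and $-\infty$ at no total cost while staying close to the others. They are then lost for the geometric topology, but they keep interacting with the particles that remain.

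\subsection*{Geometric convergence}
A state $G_0\oplus\cdots\oplus G_N$ on $\C\oplus\gH\oplus\cdots\oplus\gH^N$ has the density matrices $\Gamma^{(n)}=\sum_{m\geq n}\binom mn\tr_{n+1,\dots,m}G_m$, which determine it through
\begin{equation}\label{eq:inversion}
G_n=\sum_{m=n}^N(-1)^{m-n}\binom mn\tr_{n+1,\dots,m}\Gamma^{(m)}.
\end{equation}
A sequence of states converges \emph{geometrically} if all its density matrices converge weakly-$\ast$ in the trace class. Every sequence of states on $\gH^N$ has a subsequence converging in this sense to a state. These facts are in~\cite[Lemmas 1 and 3]{Lewin}.

\begin{definition}[RAGE property]
A sequence of states $\Gamma_k$ on $\gH^N$ is \emph{asymptotically stationary} if
$$\lim_{k\to\infty}\norm{e^{-itH_N}\Gamma_ke^{itH_N}-\Gamma_k}_1=0\quad\text{for all }t\in\R$$
and $\sup_k\tr\big(\one(|H_N|>E)\Gamma_k\big)\to0$ as $E\to\infty$. The family $(H_n)_{n\leq N}$ has the \emph{RAGE property} if, for every geometric limit $G_0\oplus\cdots\oplus G_N$ of such a sequence,
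$$G_n=\sum_j\alpha_{n,j}|\phi_{n,j}\rangle\langle\phi_{n,j}|$$
with $\{\phi_{n,j}\}_j$ an orthonormal system of eigenvectors of $H_n$.
\end{definition}

The ergodic means $M(T_k)$ of any state are asymptotically stationary when $T_k\to\infty$. Hence the RAGE property implies the conclusion of~\cite[Theorem 1]{LL}.

\subsection*{Main result}
Let $h$ be any self-adjoint operator on $\gH$, and let $w$ be a bounded symmetric form on $D(|H_2^0|^{1/2})\subset\gH^2$. For $y>0$ and $\mu\in\R$ we introduce the bounded operator
$$w_y(\mu):=|H_2^0+\mu-iy|^{-1/2}\,w\,|H_2^0+\mu-iy|^{-1/2}.$$
Here $\mu$ stands for the energy of the particles outside the interacting pair. It ranges over
$$\Sigma:=\bigcup_{m=0}^{N-2}\sigma(H_m^0),$$
where the spectra are taken on the full tensor products $\gH^{\otimes m}$.

\begin{theorem}[Many-body RAGE without a lower bound]\label{thm:main}
Let $N\geq2$. Assume that, for some $y>0$ and every compact operator $K$ on $\gH$,
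\begin{gather}
\binom N2\sup_{\mu\in\Sigma}\norm{w_y(\mu)}<1,\tag{H1}\label{H1}\\
(K_1+K_2)\,w_y(\mu)\ \text{ is compact for all }\mu\in\Sigma,\tag{H2}\label{H2}\\
\norm{(K_1+K_2)\,w_y(\mu)}\to0\ \text{ as }|\mu|\to\infty\text{ in }\Sigma.\tag{H3}\label{H3}
\end{gather}
Then the form sums~\eqref{eq:Hn} are self-adjoint for $n\leq N$ and have the RAGE property.
\end{theorem}

Conditions \eqref{H1} and \eqref{H2} are the natural counterparts of~\eqref{eq:LL}. The new condition \eqref{H3} says that a particle of very high energy has almost no effect on one that stays. It is empty if $N=2$. All three conditions follow from~\eqref{eq:LL}, as we check in Step~5 of Section~\ref{sec:main}, so Theorem~\ref{thm:main} contains the theorem of~\cite{LL}.

\subsection*{Optimality of the statement}
One would like to drop \eqref{H3}, and to have convergence of $M(T)$ without taking subsequences. Neither is possible.

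\begin{proposition}[Two counterexamples]\label{prop:counter}
The following hold for both bosons and fermions.
\begin{enumerate}
\item Let $N\geq3$. There are $h$ and a bounded $w$ satisfying \eqref{H1} and \eqref{H2}, with $(1+|h_1|+|h_2|)^{-1/2}w$ compact, and an ergodic mean which converges geometrically to a one-particle state $|\phi\rangle\langle\phi|$ with $\phi$ in the absolutely continuous subspace of $h$.
\item For $N=2$ there are a bounded $h$, a compact $w$ and an ergodic mean which has no geometric limit.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\gH=L^2(\R)\oplus L^2(\T)$ and $h=(-\partial_x^2)\oplus(-i\partial_\theta)$. Fix a nonzero $v\leq0$ in $C_c^\infty(\R)$. Let $w$ be multiplication by the symmetric function equal to $0$ at $(x,x')$, to $v(x)$ at $(x,\theta)$ and to $\cos(\theta-\theta')$ at $(\theta,\theta')$. Then \eqref{H1} holds for large $y$. If $\chi$ is the indicator function of $\operatorname{supp}v\sqcup\T$, then $w=(\chi\otimes\chi)w$, and $f(h)\chi$ is compact for every $f\in C_0(\R)$. This gives the stated compactness and, by Lemma~\ref{lem:freeze} below, also \eqref{H2}.

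The sector with exactly one particle on the line is invariant. There
$$H_N=\big(-\partial_x^2+(N-1)v\big)-i\sum_{j<N}\partial_{\theta_j}+\sum_{j<\ell<N}\cos(\theta_j-\theta_\ell)$$
is a sum of three commuting terms. Let $\phi$ be the ground state of the first term, and start from $\phi\otimes\eta$ with $\eta$ smooth on $\T^{N-1}$. Up to a phase, the solution is $\phi\otimes\eta_t$, where
$$\eta_t=e^{-it\sum\cos(\theta_j-\theta_\ell)}\,\eta(\theta_1-t,\dots,\theta_{N-1}-t).$$
For almost all values of the other variables, the phase is a non-constant sinusoid in $\theta_1$. By stationary phase and dominated convergence, each Fourier coefficient of $\eta_t$ in $\theta_1$ tends to zero in $L^2(\T^{N-2})$. Thus the one-particle density matrix tends weakly-$\ast$ to $|\phi\rangle\langle\phi|$, and the higher ones to zero.

(2) Take $\gH=\C^2\oplus\ell^2(\Z)$ and $h=0\oplus\Delta$, with $\Delta$ the adjacency operator. Let $\vartheta(x)=\log\log(3+|x|)$, and let $Y=e^{i\vartheta(x)\sigma_3}$ act on the sector $\C^2\otimes\ell^2(\Z)$ of $\gH^2$. Put $w=Y\Delta Y^*-\Delta$ on this sector and $w=0$ on its complement. This operator is compact because $\vartheta(x+1)-\vartheta(x)\to0$. With $u=(1,1)/\sqrt2$, the vector $Y(u\otimes e^{-it\Delta}\delta_0)$ solves the Schr\"odinger equation. The law of $x/t$ in this state converges to that of $2\sin\xi$ with $\xi$ uniform, which has no atom at $0$. Moreover $\vartheta(x)-\vartheta(T)\to0$ uniformly for $\eps T\leq|x|\leq T/\eps$. Hence the $\C^2$ block of $M(T)^{(1)}$ equals $e^{i\vartheta(T)\sigma_3}|u\rangle\langle u|e^{-i\vartheta(T)\sigma_3}+o(1)$, which has no limit.
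\end{proof}

The usual RAGE theorem requires nothing of the Hamiltonian. Our second result identifies the bounded interactions for which the many-body theorem requires nothing of $h$.

\begin{theorem}[Necessary and sufficient condition]\label{thm:iff}
Let $\dim\gH=\infty$ and let $w$ be bounded and self-adjoint on $\gH^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] The commutator $[w,K_1+K_2]$ is compact for every compact $K$.
\item[(ii)] The RAGE property holds for every self-adjoint $h$ and every $N$.
\item[(iii)] For $N=2$ and every bounded self-adjoint $h$, all geometric limit points of ergodic means satisfy $[h,G_1]=0$.
\end{enumerate}
\end{theorem}

Condition (i) is strictly weaker than the compactness of $(K_1+K_2)w$. For a bounded pair potential on $\Z^d$, it means that $w(x+z)-w(x)\to0$ as $|x|\to\infty$, for every $z$.

\subsection*{Application to Schr\"odinger operators}
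Let $1\leq p<\infty$ with $p>d/2$. We denote by $L^p+L^\infty_\eps$ the closure in $L^p+L^\infty$ of the bounded functions of compact support.

\begin{corollary}[Constant external fields]\label{cor:Schr}
Let $\gH=L^2(\R^d)$ and
$$h=(-i\nabla-\mathbf A(x))^2+V_0(x)+V(x),$$
where $\mathbf A$ is linear, $V_0$ is any real polynomial of degree at most two, and $V\in L^p+L^\infty$ is real. Let the interaction be $w(x_1-x_2)$, with $w\in L^p+L^\infty_\eps$ real and even. Then Theorem~\ref{thm:main} applies for every $N$.
\end{corollary}

The proof, including the definition of $h$ as a form sum, is in Appendix~\ref{app}. The corollary covers three-dimensional Coulomb systems in constant electric and magnetic fields. It also covers Penning traps, for which $h$ has eigenvalues accumulating at both $\pm\infty$. For a constant electric field and more regular potentials, scattering theory gives finer information~\cite{HMS}.

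\subsection*{Application to Dirac operators}
A Dirac particle needs a time of order one to cross a ball, however large its energy. It can therefore disturb the other particles, and we cannot rely on \eqref{H3}. We show instead that it cannot do so for a positive fraction of the time.

Let $\gH=L^2(\R^3,\C^4)$ and $|\nu|<1$. The operator $-i\alpha\cdot\nabla-\nu/|x|$ on $\mathcal D:=C_c^\infty(\R^3\setminus\{0\},\C^4)$ has a unique self-adjoint extension $d_\nu$ with domain in $H^{1/2}$. The space $\mathcal D$ is a core when $|\nu|\leq\sqrt3/2$. For these facts see~\cite{Nenciu} and~\cite[Sec.~1]{ELS}.

\begin{theorem}[Dirac particles]\label{thm:Dirac}
Let $h=d_\nu+U(x)$, where $U$ is a bounded continuous function with values in the Hermitian $4\times4$ matrices.
\begin{enumerate}
\item Let $|\nu|<1$ and let the interaction be $w(x_1-x_2)$, with $w\in C_0(\R^3)$ real and even. Then the RAGE property holds for every $N$.
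\item Let $|\nu|\leq\sqrt3/2$ and $\gamma\in\R$. Let $H_2$ be any self-adjoint extension in $\gH^2$ of $h_1+h_2+\gamma|x_1-x_2|^{-1}$, defined on the (anti)symmetrized products of functions in $\mathcal D$. Then the RAGE property holds for $N=2$.
\end{enumerate}
\end{theorem}

The matrix $U$ contains the mass term $\beta$ and possible external fields. For $U=\beta$ the extensions in (2) exist, because time reversal induces a conjugation on $\gH^2$ commuting with the operator. A distinguished extension is constructed in~\cite{DO} for bounded external fields. We do not obtain the Dirac case with an unregularized Coulomb interaction and $N\geq3$. To our knowledge, even essential self-adjointness is open there.

Theorems~\ref{thm:main}, \ref{thm:Dirac} and~\ref{thm:iff} are proved in Sections~\ref{sec:main}, \ref{sec:Dirac} and~\ref{sec:iff}, respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

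As in~\cite{LL}, it is enough to show that $G_n$ commutes with $e^{itH_n}$. Indeed, the eigenspaces of $G_n$ for nonzero eigenvalues are then finite-dimensional and invariant, hence spanned by eigenvectors of $H_n$.

The proof in~\cite{LL} bounds the energy of each particle, which is not possible here. We use instead a representation in which ``particle $j$ stays'' is a projection, and we show that the resolvent decouples there. This is in the spirit of the algebraic approach to $N$-body operators of~\cite{ABG}. We work on the full tensor products, with $w$ extended by zero on the orthogonal complement of $\gH^2$.

\subsection*{Step 1. The Hamiltonians}
We use the pseudo-Friedrichs construction, see~\cite[Sec.~VI.3.4]{Kato} and~\cite{Nenciu}. For $2\leq n\leq N$ let $\cQ_n=D(|H_n^0|^{1/2})$ and
$$D=|H_n^0-iy|,\qquad J=(H_n^0-iy)D^{-1},\qquad B_{j\ell}=D^{-1/2}w_{j\ell}D^{-1/2}.$$
The operator $B_{j\ell}$ is $w_y(\mu)$ acting on the factors $j$ and $\ell$, with $\mu$ replaced by $\sum_{i\neq j,\ell}h_i$. The spectrum of this sum lies in $\Sigma$, so $B=\sum_{j<\ell}B_{j\ell}$ has norm less than one by \eqref{H1}. Since $J$ is unitary, $J+B$ and $J^*+B$ are invertible. Thus the maps $H_n^0+\sum w_{j\ell}\mp iy$ are isomorphisms from $\cQ_n$ to its dual. The restriction $H_n$ of the form sum to the vectors that it maps into $\gH^{\otimes n}$ is therefore self-adjoint, and
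\begin{equation}\label{eq:res}
(H_n-iy)^{-1}=D^{-1/2}(J+B)^{-1}D^{-1/2}.
\end{equation}
It commutes with permutations, so it restricts to $\gH^n$.

For fixed $1\leq n\leq N$ we set
$$\widetilde H:=H_n\otimes1+1\otimes H_{N-n}.$$
We call a pair $(j,\ell)$ \emph{linking} if $j\leq n<\ell$. Then $\widetilde H$ equals the form sum on $\cQ_N$ with the linking terms omitted. Indeed, $\cQ_n\otimes\cQ_{N-n}$ is a dense subspace of $\cQ_N$. Testing against it shows that the form sum extends the restriction of $\widetilde H$ to $D(H_n)\otimes D(H_{N-n})$, which is essentially self-adjoint.

We need two properties of $w_y$. First, $w_y(\mu')=c\,w_y(\mu)\,c$, where $c$ is a function of $H_2^0$ with $\norm{c-1}=O(|\mu-\mu'|)$. Hence $w_y$ is uniformly continuous on $\Sigma$. Second, with $K'=K^*K$, symmetry gives
$$2\big(K_1w_y(\mu)\big)^*K_1w_y(\mu)=w_y(\mu)(K'_1+K'_2)w_y(\mu).$$
So \eqref{H2} and \eqref{H3} also hold for $K_1$ and $K_2$ separately.

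\subsection*{Step 2. Operators that do not remove a particle}

\begin{lemma}\label{lem:freeze}
Let $F$ be a bounded, uniformly continuous function from $\sigma(h)$ to the bounded operators on some Hilbert space. Let $F(h)=\int dE(s)\otimes F(s)$, with $E$ the spectral measure of $h$. For $K$ compact and $\eps>0$ there are finitely many $s_i\in\sigma(h)$ and compact operators $K^i$ such that
$$\Big\|(K\otimes1)F(h)-\sum_iK^i\otimes F(s_i)\Big\|\leq\eps.$$
They depend on $F$ only through its supremum and its modulus of continuity.
\end{lemma}

\begin{proof}
Choose $r$ such that $\norm{K\one(|h|>r)}$ is small. Split $[-r,r]$ into short intervals $I_i$ and take $K^i=KE(I_i)$.
\end{proof}

Fix finite-rank projections $P^L$ increasing to the identity of $\gH$. Let $\cA_j$ be the set of bounded operators $X$ on $\gH^{\otimes N}$ such that
$$\lim_{L\to\infty}\Big(\norm{K_jX(1-P^L_j)}+\norm{K_jX^*(1-P^L_j)}\Big)=0\quad\text{for all compact }K.$$
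Inserting $P_j^{L'}+(1-P_j^{L'})$ between two factors shows that $\cA_j$ is a $C^*$-algebra. It contains every tensor product of an operator on the $j$th factor with an operator on the others. It therefore contains every $F(h_j)$ as in Lemma~\ref{lem:freeze}. By dominated convergence, it is stable under strong integrals of bounded, strongly continuous families against finite measures.

\subsection*{Step 3. The limit state}
Let $\Gamma_k$ be asymptotically stationary with geometric limit $\bigoplus_nG_n$. Let $\omega$ be a weak-$\ast$ cluster point of the states $\tr(\,\cdot\,\Gamma_k)$ on the algebra of all bounded operators on $\gH^{\otimes N}$. Denote by $(\pi,\Omega)$ its GNS representation, and define the commuting projections
$$q_j:=\operatorname*{s-lim}_{L\to\infty}\pi(P_j^L),\qquad q:=q_1\cdots q_n(1-q_{n+1})\cdots(1-q_N).$$
For $X\in\cA_j$ we have $\pi(P_j^LX)(1-q_j)=0$, and the same holds for $X^*$. Hence $q_j$ commutes with $\pi(\cA_j)$.

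Let $K$ be compact on $\gH^{\otimes n}$. Then $\pi(K\otimes1)$ commutes with $q$ and is unchanged when multiplied by $q_1\cdots q_n$. Expanding the product below, we find
\begin{multline*}
\binom Nn\omega\Big(K\otimes(1-P^L)^{\otimes(N-n)}\Big)\\
=\sum_{m=n}^N(-1)^{m-n}\binom mn\tr\Big(K\otimes(P^L)^{\otimes(m-n)}\,\Gamma^{(m)}\Big),
\end{multline*}
where $\Gamma^{(m)}$ are the density matrices of the limit. Letting $L\to\infty$ and using~\eqref{eq:inversion} gives
\begin{equation}\label{eq:Gn}
\tr(KG_n)=\binom Nn\langle q\Omega,\pi(K\otimes1)q\Omega\rangle.
\end{equation}

Let $\Omega_t=\pi(e^{-itH_N})\Omega$, and let $f_E\in C_c(\R,[0,1])$ equal one on $[-E,E]$. Asymptotic stationarity has two consequences. All the vectors $\Omega_t$ define the same state on the range of $\pi$, hence on its strong closure. Also, $\pi(f_E(H_N))\Omega\to\Omega$ as $E\to\infty$.

\begin{lemma}[Decoupling implies stationarity]\label{lem:key}
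Assume that, for all $f\in C_0(\R)$,
\begin{equation}\label{eq:dec}
q\,\pi(f(H_N))\Omega=\pi(f(\widetilde H))\,q\Omega.
\end{equation}
Then $G_n$ commutes with $e^{itH_n}$.
\end{lemma}

\begin{proof}
Taking $f=f_E$ shows that $\pi(f_E(\widetilde H))q\Omega\to q\Omega$. Taking next $f(x)=e^{-itx}f_E(x)$ gives $q\Omega_t=\pi(e^{-it\widetilde H})q\Omega$. We may replace $\Omega$ by $\Omega_t$ in~\eqref{eq:Gn}. Since $e^{it\widetilde H}(K\otimes1)e^{-it\widetilde H}=(e^{itH_n}Ke^{-itH_n})\otimes1$, we obtain
$$\tr(KG_n)=\tr\big(e^{itH_n}Ke^{-itH_n}G_n\big)$$
for all compact $K$.
\end{proof}

Note that Steps 2 and 3 do not use \eqref{H1}--\eqref{H3}.

\subsection*{Step 4. Decoupling of the resolvent}
We now use the operators $D$, $J$, $B_{j\ell}$ for $N$ particles. The operators $D^{-1/2}$ and $J$ are bounded, uniformly continuous functions of $H_N^0$. By Lemma~\ref{lem:freeze} they belong to every $\cA_j$. The same lemma and the uniform continuity of $w_y$ show that $B_{12}\in\cA_j$ for $j\geq3$.

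By \eqref{H2}, \eqref{H3} and continuity, $\{K_1w_y(\mu):\mu\in\Sigma\}$ is a relatively norm-compact set of compact operators. Therefore
$$\lim_{L\to\infty}\norm{K_1B_{12}-P_1^LP_2^L\,K_1B_{12}\,P_1^LP_2^L}=0,$$
and so $\pi(K_1B_{12})=q_1q_2\pi(K_1B_{12})q_1q_2$. We let $K$ run through the projections $P^L$, and argue in the same way with $K_2$. This gives
$$q_1\pi(B_{12})=q_1q_2\,\pi(B_{12})\,q_1q_2=q_2\pi(B_{12}).$$
The middle term is self-adjoint. Hence $\pi(B_{12})$ commutes with $q_1$ and $q_2$, and it vanishes on the range of $q_1(1-q_2)$. The same holds for every pair.

Thus $q$ commutes with the image under $\pi$ of each factor in~\eqref{eq:res}, and $q\,\pi(B_{j\ell})=0$ for the linking pairs. It follows that $q$ commutes with $\pi(f(H_N))$ and $\pi(f(\widetilde H))$, and that
$$q\,\pi(f(H_N))=q\,\pi(f(\widetilde H)),$$
when $f(x)=(x-iy)^{-1}$. The functions with these properties form a closed $\ast$-subalgebra of $C_0(\R)$, which is all of $C_0(\R)$ by the Stone--Weierstrass theorem. So~\eqref{eq:dec} holds, and Lemma~\ref{lem:key} proves Theorem~\ref{thm:main}.\qed

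\subsection*{Step 5. The semi-bounded case}
We finally check that~\eqref{eq:LL} implies our assumptions. In this case $\Sigma\subset[0,\infty)$, and $H_n$ is the usual form sum. From $|H_2^0+\mu-iy|\geq(H_2^0+\mu+y)/\sqrt2$ we get
$$\norm{w_y(\mu)}\leq\sqrt2\,\max\Big(\eps,\frac{C_\eps}{\mu+y}\Big)\qquad\text{for all }\eps>0.$$
This gives \eqref{H1} for large $y$, and \eqref{H3}. Next, $w_y(\mu)=F(H_2^0)\,b\,F(H_2^0)$, where $b=(H_2^0)^{-1/2}w(H_2^0)^{-1/2}$ and $F$ is bounded and uniformly continuous. By the symmetry argument of Step 1, $K_1b$ is compact for all compact $K$. By Lemma~\ref{lem:freeze}, $K_1F(H_2^0)b$ is a norm limit of sums of the compact operators $F(s_i+h_2)K^i_1b$. This gives \eqref{H2}.

\section{Proof of Theorem~\ref{thm:Dirac}}\label{sec:Dirac}

By Kato's inequality, $-i\alpha\cdot\nabla-\nu/|x|$ is a bounded symmetric form on $H^{1/2}$. The domain of $d_\nu$ thus consists of all $\psi\in H^{1/2}$ which it maps into $L^2$. We will use three consequences.
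\begin{itemize}
\item The domain is invariant under dilations, and $d_\nu$ is homogeneous of degree $-1$.
\item A scalar function $f\in C^\infty$ with $f$ and $\nabla f$ bounded preserves the domain, and $[h,f]=-i\alpha\cdot\nabla f$.
\item The operator $f(x)(h+i)^{-1}$ is compact for $f\in C_0(\R^3)$.
\end{itemize}
Steps 1 and 2 prove (1), and Step 3 proves (2).

\subsection*{Step 1. Fast particles do not return}
Let $\cU(t)=e^{-itH_N}$ on $\gH^{\otimes N}$. Let $\chi\in C_c^\infty(\R^3,[0,1])$ be supported in $\{|x|\leq R\}$.

\begin{lemma}\label{lem:return}
For $t\neq0$ we have
$$\limsup_{L\to\infty}\norm{\chi_1\,\cU(t)\,\chi_1(1-P_1^L)}\leq\frac{6R}{|t|}.$$
\end{lemma}

\begin{proof}
We use a virial identity for the first particle only. Write $x=x_1$, omit the index on $h$, $d_\nu$ and $\chi$, and decompose
$$H_N=h+H_{N-1}+W,\qquad W=\sum_{\ell\geq2}w(x-x_\ell).$$
For a smooth bounded $f(x)$ with $|\nabla f|\leq1$ we have $e^{\lambda f}H_Ne^{-\lambda f}=H_N+i\lambda\alpha\cdot\nabla f$. Hence $\norm{e^{\lambda f}\cU(s)e^{-\lambda f}}\leq e^{|\lambda s|}$. Letting $\lambda\to\infty$ shows that the range of $\cU(s)\chi$ is supported in $\{|x|\leq R+|s|\}$. So $\cU(t)\chi$ is unchanged if we multiply $U(x)$ and $W$ by a cutoff in $x$ equal to one on a large ball. A uniformly small change of $U(x)$ and $W$ changes $\cU(t)$ by a small amount in norm. We may therefore assume that both are smooth and compactly supported in $x$, with bounded derivatives. Below, $C$ may depend on these functions, on $\chi$ and on $t$.

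The commutator $[h,W]=-i\alpha\cdot\nabla_xW$ is now bounded. Duhamel's formula gives $\norm{[e^{i\sigma h},\cU(s)]}\leq C|\sigma|$ for $|s|\leq|t|$. Hence $\cU(s)$ preserves $D(h)$, and
\begin{equation}\label{eq:comm}
\norm{[h,\cU(s)]}\leq C.
\end{equation}

Let $A=-i(x\cdot\nabla+3/2)$. For $\Psi\in D(h)$,
$$-i\alpha\cdot\nabla(x^k\chi\Psi)=x^k\chi\Big(h+\frac\nu{|x|}-U\Big)\Psi-i\big(\alpha\cdot\nabla(x^k\chi)\big)\Psi,$$
where $x^1,x^2,x^3$ are the components of $x$. The right side is square integrable, and $\norm{\alpha\cdot\nabla u}=\norm{\nabla u}$ for all $u$. Therefore $\chi\Psi\in D(A)$ and
\begin{equation}\label{eq:A}
\norm{A\chi\Psi}\leq3R\norm{h\Psi}+C\norm\Psi.
\end{equation}

The dilated Hamiltonian is
$$H^\theta:=e^{i\theta A}H_Ne^{-i\theta A}=e^{-\theta}d_\nu+U(e^\theta x)+W(e^\theta x,x_2,\dots,x_N)+H_{N-1}.$$
As operators from $D(h)$ to $L^2$, the quotients $(H^\theta-H_N)/\theta$ converge to $-h+Z$, where $Z=U+x\cdot\nabla_x(U+W)$ is bounded. We have
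$$e^{-itH^\theta}\Psi-\cU(t)\Psi=-i\int_0^te^{-i(t-s)H^\theta}(H^\theta-H_N)\,\cU(s)\Psi\,ds.$$
This holds first for $\Psi\in D(h)\cap D(H_{N-1})$, a space preserved by $\cU(s)$, and then for $\Psi\in D(h)$ by density. Let $\Phi,\Psi\in D(h)$. We apply the formula to $\chi\Psi$, test it against $\chi\Phi$, and differentiate at $\theta=0$. The result is
\begin{multline*}
\langle A\chi\Phi,\cU(t)\chi\Psi\rangle-\langle\chi\Phi,\cU(t)A\chi\Psi\rangle\\
=\int_0^t\langle\chi\Phi,\cU(t-s)(h-Z)\,\cU(s)\chi\Psi\rangle\,ds.
\end{multline*}
By~\eqref{eq:comm}, the right side equals $t\langle\Phi,\chi\,\cU(t)\chi\,h\Psi\rangle+O(\norm\Phi\norm\Psi)$. Since $[A,\chi]$ is bounded, the first term on the left equals $\langle\Phi,A\chi\,\cU(t)\chi\Psi\rangle+O(\norm\Phi\norm\Psi)$. Applying~\eqref{eq:A} and~\eqref{eq:comm} to both terms on the left yields
$$|t|\norm{\chi\,\cU(t)\chi\,h\Psi}\leq6R\norm{h\Psi}+C\norm\Psi.$$
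In particular $|t|\norm{\chi\,\cU(t)\chi\one(|h|>E)}\leq6R+C/E$. The operator $\chi\one(|h|\leq E)$ is compact on $\gH$, so the lemma follows by letting first $L$ and then $E$ tend to infinity.
\end{proof}

\subsection*{Step 2. Decoupling in the limit state}
We use the notation of Section~\ref{sec:main}. For compact $K$,
\begin{equation}\label{eq:SW}
K_jw(x_j-x_\ell)\ \text{ is a norm limit of finite sums }\ \sum_iK^i_j\,g_i(x_\ell),
\end{equation}
with $K^i$ compact and $g_i\in C_c^\infty$. To see this, approximate $K$ by $K\chi$ and apply the Stone--Weierstrass theorem to $\chi(x_j)w(x_j-x_\ell)\in C_0(\R^6)$. Hence $w_{j\ell}$ belongs to all the algebras $\cA_1,\dots,\cA_N$. By the Dyson series, so do $\cU(t)$ and $e^{-it\widetilde H}$, and then also the resolvents of $H_N$ and $\widetilde H$.

For $\tau>0$ consider the positive contractions
$$X_m=\pi\big(\cU(m\tau)^*\chi_1^2\,\cU(m\tau)\big)(1-q_1),\qquad m=1,\dots,r.$$
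Lemma~\ref{lem:return} gives $\norm{X_mX_{m'}}\leq6R/\tau$ for $m\neq m'$. By stationarity, all the expectations $\langle\Omega,X_m\Omega\rangle$ equal $c:=\norm{\pi(\chi_1)(1-q_1)\Omega}^2$. Thus
$$r^2c^2\leq\Big\|\sum_{m=1}^rX_m\Omega\Big\|^2\leq r+\frac{6Rr^2}\tau.$$
Letting $r,\tau\to\infty$ gives $c=0$. By symmetry and stationarity, we conclude that $\pi(\chi_\ell)(1-q_\ell)\Omega_t=0$ for all $\ell$, $t$ and $\chi$.

Together with~\eqref{eq:SW} for $K=P^L$, this shows that $\pi(w_{j\ell})q_j(1-q_\ell)\Omega_t=0$. If $W'=H_N-\widetilde H$ is the sum of the linking terms, we therefore have $q\,\pi(W')\Omega_t=0$.

For $z\notin\R$, the vector $\pi((H_N-z)^{-1})\Omega$ is a Laplace transform of $t\mapsto\Omega_t$. This is clear with $\pi(f_E(H_N))\Omega$ in place of $\Omega$, since the operator integral then converges in norm, and it follows in general as $E\to\infty$. The resolvent identity now gives
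$$q\,\pi\big((\widetilde H-z)^{-1}-(H_N-z)^{-1}\big)\Omega=\pi\big((\widetilde H-z)^{-1}\big)\,q\,\pi(W')\,\pi\big((H_N-z)^{-1}\big)\Omega=0.$$
The functions $(x-z)^{-1}$ span a dense subspace of $C_0(\R)$, so~\eqref{eq:dec} holds. Lemma~\ref{lem:key} proves (1).

\subsection*{Step 3. Two particles with Coulomb interaction}
Let $a^*(f):\gH\to\gH^2$ and $a(f)=\sqrt2\,\langle f|\otimes1$ be the creation and annihilation operators. For $f\in\mathcal D$ put $\tau(f)=\gamma|x_1-x_2|^{-1}a^*(f)$. The function $\rho=|f|^2*|x|^{-2}$ is in $C_0(\R^3)$, and $\norm{\tau(f)u}\leq\sqrt2|\gamma|\norm{\rho^{1/2}u}$. So $\tau(f)$ is bounded and $\tau(f)(h+i)^{-1}$ is compact.

The identity
$$H_2\,a^*(f)=a^*(hf)+a^*(f)h+\tau(f)$$
holds on $\mathcal D$, hence on $D(h)$. Taking adjoints, we see that $a(f)$ maps $D(H_2)$ boundedly into $D(h)$, with $h\,a(f)=a(f)H_2-a(hf)-\tau(f)^*$. For $f,g\in\mathcal D$, the operator $X=a^*(g)a(f)$ therefore preserves $D(H_2)$, and
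\begin{gather*}
[H_2,X]=a^*(hg)a(f)-a^*(g)a(hf)+C,\\
C=\tau(g)a(f)-a^*(g)\tau(f)^*.
\end{gather*}
Here $C$ is bounded, and $\one(|H_2|\leq E)\,C\,\one(|H_2|\leq E)$ is compact for every $E$.

Let $\Gamma_k$ be asymptotically stationary with geometric limit $G_0\oplus G_1\oplus G_2$. The weak-$\ast$ limit $G_2$ of $\Gamma_k$ commutes with $e^{itH_2}$. The uniform decay of the energy distribution gives $\tr(C\Gamma_k)\to\tr(CG_2)$. Integrating the Heisenberg equation for $X$ over a unit time interval gives $\tr([H_2,X]\Gamma_k)\to0$. Hence
$$\langle f,\Gamma^{(1)}hg\rangle-\langle hf,\Gamma^{(1)}g\rangle+\tr(CG_2)=0,\qquad\Gamma^{(1)}=G_1+2\tr_2G_2.$$
Since $\tr([H_2,X]G_2)=0$, the same identity holds with $2\tr_2G_2$ in place of $\Gamma^{(1)}$. Subtracting, we find $\langle f,G_1hg\rangle=\langle hf,G_1g\rangle$ on the core $\mathcal D$. So $G_1$ commutes with $h$, which proves (2).\qed

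\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

We write $\widehat K=\sum_jK_j$ for the second quantization of a one-body operator. We write $X\simeq Y$ when $X-Y$ is compact. Clearly (ii) implies (iii).

\subsection*{Step 1. (i) implies (ii)}
We follow the invariant algebra argument suggested in~\cite[Remark 1]{LL} and used in~\cite{Buchholz}. Let $\mathcal C$ be the unital $C^*$-algebra on $\bigoplus_{n\leq N}\gH^n$ generated by the operators $\widehat K$ with $K$ compact. By normal ordering, $\mathcal C$ is the closed span of the second quantizations of compact $n$-body operators, $0\leq n\leq N$. Geometric convergence is thus the convergence of expectation values on $\mathcal C$.

The free evolution preserves $\mathcal C$ and is pointwise norm continuous on it. Let $\mathbb W$ be the total interaction. Then $[\mathbb W,\widehat K]$ is the second quantization of $[w,K_1+K_2]$, which lies in $\mathcal C$ by (i). By the Leibniz rule, $[\mathbb W,\mathcal C]\subset\mathcal C$. The Dyson series then shows that the evolution generated by $\bigoplus_nH_n$ preserves $\mathcal C$. The limit of an asymptotically stationary sequence is therefore stationary, which gives (ii).

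\subsection*{Step 2. Prescribing the motion of the escaping particle}
From now on we assume (iii). Let $f,g$ be orthonormal, let $P$ be an orthogonal projection with $Pf=0$, and let $s>0$. Assume that $V=\ker P\cap f^\perp$ has infinite dimension, and put $h'=|f\rangle\langle f|-sP$.

The number $1$ is an isolated eigenvalue of $\widehat{h'}$ on $\gH^2$. Its eigenspace is $a^*(f)V$, which we identify with $V$ through the isometry $a^*(f)$. Let $\Pi$ be the projection on this eigenspace, and set
$$S=(1-\widehat{h'})^{-1}(1-\Pi),\qquad K=|g\rangle\langle f|,\qquad c=[w,\widehat K].$$

\begin{lemma}\label{lem:orders}
The operators $C_0=\Pi c\Pi$ and $C_1=\Pi(wSc+cSw)\Pi$ are compact.
\end{lemma}

\begin{proof}
We use analytic perturbation theory~\cite[Chap.~II and VII]{Kato}. For a small self-adjoint $X$, let $\Pi_X$ be the spectral projection of $\widehat{h'}+X$ near $1$. Then $\cV(X)=\Pi_X(\Pi\Pi_X\Pi)^{-1/2}$ is an isometry from $V$ onto the range of $\Pi_X$, and
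\begin{gather*}
(\widehat{h'}+X)\cV(X)=\cV(X)\big(1+\Pi X\Pi+\Phi(X)\big),\\
\cV(X)=\Pi+SX\Pi+O(\norm X^2).
\end{gather*}
Here $\Phi(X)$ is self-adjoint on $V$, and it is a norm convergent power series in $X$ that starts at second order.

We take $h=\Lambda h'+\kappa$, with $\Lambda$ large and $\kappa$ bounded and self-adjoint on $V$, extended by zero. Then $H_2=\Lambda(\widehat{h'}+X)$ with $X=(\widehat\kappa+w)/\Lambda$. The operator $\widehat\kappa$ commutes with $\Pi$ and acts as $\kappa$ on its range.

Let $\kappa_0$ be any bounded self-adjoint operator on $V$. For large $\Lambda$, the map
$$\kappa\mapsto\kappa_0-\Pi w\Pi-\Lambda\,\Phi\big((\widehat\kappa+w)/\Lambda\big)$$
is a contraction of the ball of radius $\norm{\kappa_0}+\norm w+1$. We choose $\kappa$ to be its fixed point. Then $H_2\cV=\cV(\Lambda+\kappa_0)$, and $\cV=\Pi+\Lambda^{-1}Sw\Pi+O(\Lambda^{-2})$.

Let $\xi$ be a unit vector in the absolutely continuous subspace of $\kappa_0$, and put $\xi_t=e^{-it\kappa_0}\xi$. The solution $e^{-it\Lambda}\cV\xi_t$ tends weakly to zero. Every limit point of its ergodic mean thus has $G_2=0$, and its one-particle density matrix is $G_1$. By (iii),
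$$\tr\big([\widehat h,\widehat K]M(T)\big)=\tr\big([h,K]M(T)^{(1)}\big)\to0.$$
Also $\tr([H_2,\widehat K]M(T))=O(1/T)$. Hence $\tr(cM(T))\to0$, and so
$$\limsup_{T\to\infty}\left|\frac1T\int_0^T\langle\xi_t,(C_0+\Lambda^{-1}C_1)\xi_t\rangle\,dt\right|=O(\Lambda^{-2}).$$
Since $\xi_t$ does not depend on $\Lambda$, the time averages of $\langle\xi_t,C_0\xi_t\rangle$ and $\langle\xi_t,C_1\xi_t\rangle$ both tend to zero.

Suppose that $C_i$ is not compact. Then there is an orthonormal sequence $e_n$ in $V$ with $\langle e_n,C_ie_n\rangle\to\gamma\neq0$. After extracting a subsequence, the off-diagonal matrix elements are square summable. The compression of $C_i$ to the closed span of the $e_n$ is then $\gamma$ plus a compact operator. Choose $\kappa_0$ to preserve this span and to be absolutely continuous on it, and take $\xi$ in it. Then $\langle\xi_t,C_i\xi_t\rangle\to\gamma$, a contradiction.
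\end{proof}

\subsection*{Step 3. Computation of $C_0$ and $C_1$}
On $\gH$ we have $a(u)a^*(v)\simeq\langle u,v\rangle$, and $\widehat K=a^*(g)a(f)$. With $P=0$, the compactness of $C_0$ therefore means that $a(f)wa^*(g)\simeq0$ whenever $f\perp g$. Applying this to $f+g$ and $f-g$ shows that $a(f)wa^*(f)\simeq a(g)wa^*(g)$ for orthonormal $f,g$. Any two vectors have a common orthogonal unit vector. Hence there is a bounded self-adjoint $b$ on $\gH$ with
$$a(u)\,w\,a^*(v)\simeq\langle u,v\rangle\,b\qquad\text{for all }u,v.$$
Define
$$\Theta(v):=wa^*(v)-a^*(v)b.$$
It is linear in $v$, and $a(u)\Theta(v)\simeq0$ for all $u$. It suffices to prove that every $\Theta(v)$ is compact. Indeed, we then have
$$wa^*(u)a(v)\simeq a^*(u)\,b\,a(v)\simeq a^*(u)a(v)w,$$
which is (i) for operators of rank one, and hence for all compact operators.

We return to a general $P$. The relations above give $a(f)c\simeq0$ and $c\,a^*(f)\simeq\Theta(g)$. Let $Z=(1-|f\rangle\langle f|)^{\otimes2}$. Then $\Theta(g)\simeq Z\Theta(g)$, and
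$$SZ=Z(1+s\widehat P)^{-1},\qquad a(f)wZ=\Theta(f)^*Z.$$
So $C_1$ equals, up to a compact operator, the compression to $V$ of $\Theta(f)^*(1+s\widehat P)^{-1}\Theta(g)$. This compression is thus compact for all $s>0$, and so is its derivative at $s=0$. We conclude that
\begin{equation}\label{eq:hide}
\big\langle\Theta(f)e_m,(P\otimes1)\,\Theta(g)e_m\big\rangle\to0
\end{equation}
for all $f\perp g$, all projections $P$ with $Pf=0$, and all weakly null sequences $e_m$ in $\ker P\cap f^\perp$.

\subsection*{Step 4. Conclusion}
Relation~\eqref{eq:hide} says that neither particle of the pair $\Theta(f)e_m$ carries information about $f$. We show that this forces the pair to vanish, by a form of the no-hiding principle of quantum information theory~\cite{BP}.

Let $f,g$ be orthonormal, and suppose that $\Theta(f)$ is not compact. Take an orthonormal sequence $e_n$ on which $\norm{\Theta(f)e_n}$ is bounded away from zero. For every finite-rank $F$ and every $v$, the vectors $Fe_n$, $F_1\Theta(v)e_n$ and $F_2\Theta(v)e_n$ tend to zero. We can therefore extract a subsequence and modify it slightly, by induction on $n$, so that the following holds. There are mutually orthogonal finite-dimensional spaces $\gH_n$, orthogonal to $f$ and $g$, with $e_n\in\gH_n$. There are also (anti)symmetric $X_n,Y_n\in\gH_n\otimes\gH_n$ with
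$$\norm{\Theta(f)e_n-X_n}+\norm{\Theta(g)e_n-Y_n}\leq2^{-n},\qquad\liminf_n\norm{X_n}>0.$$

We claim that
$$\delta_n:=\langle X_n,(P_n\otimes1)Y_n\rangle\to0$$
for any choice of projections $P_n$ on $\gH_n$. Otherwise we may assume that $\delta_n\to\delta\neq0$. Split the indices into consecutive blocks $I_m$ of length $m$. Put $\bar e_m=m^{-1/2}\sum_{n\in I_m}e_n$, and define $\bar X_m$ and $\bar Y_m$ in the same way. Let $\bar P_m$ be the projection on the vectors in $\bigoplus_{n\in I_m}\operatorname{Ran}P_n$ that are orthogonal to $\bar e_m$. It differs from $\bigoplus_{n\in I_m}P_n$ by a projection of rank at most one. For every unit vector $u$, orthogonality of the spaces $\gH_n$ gives $\norm{(\langle u|\otimes1)\bar X_m}=O(m^{-1/2})$, and likewise for $\bar Y_m$. With $P=\bigoplus_m\bar P_m$ we obtain
$$\langle\bar X_m,(P\otimes1)\bar Y_m\rangle=\frac1m\sum_{n\in I_m}\delta_n+O(1/m)\to\delta.$$
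This contradicts~\eqref{eq:hide} for the sequence $\bar e_m$, and the claim follows. The same argument applies to the orthogonal pair $f+g$, $f-g$.

We now view $X_n$ and $Y_n$ as matrices, both symmetric or both antisymmetric, so that $\delta_n=\tr(P_nY_nX_n^*)$. Since the $P_n$ are arbitrary, $\norm{Y_nX_n^*}_1\to0$. Using the pair $f\pm g$ as well, we get $\norm{X_nX_n^*-Y_nY_n^*}_1\to0$. The transpose of $Y_nX_n^*$ is $X_n^*Y_n$, so $\norm{X_n^*Y_n}_1\to0$.

Put $\rho=(X_nX_n^*)^{1/2}$ and $\sigma=(Y_nY_n^*)^{1/2}$. By polar decomposition, $\tr(\rho\sigma)\leq\norm{X_n^*Y_n}_1$. The Powers--St\o rmer inequality~\cite{PS} states that $\norm{\rho-\sigma}_2^2\leq\norm{\rho^2-\sigma^2}_1$. Therefore
$$\norm{X_n}_2^2+\norm{Y_n}_2^2=\norm{\rho-\sigma}_2^2+2\tr(\rho\sigma)\to0.$$
This contradiction shows that $\Theta(f)$ is compact, so (iii) implies (i).\qed

\appendix
\section{Proof of Corollary~\ref{cor:Schr}}\label{app}

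Let $k=(-i\nabla-\mathbf A)^2+V_0$. We use the short time dispersive estimate
\begin{equation}\label{eq:disp}
\norm{e^{-itk}}_{L^1\to L^\infty}\leq C|t|^{-d/2},\qquad0<|t|\leq t_0.
\end{equation}
It follows from Mehler's formula, and is also a special case of~\cite{Yajima}. Put $\theta=d/(2p)<1$, and let $\norm u_*$ denote the norm of $L^p+L^\infty$.

\subsection*{Step 1. Bounds for the quadratic Hamiltonian}
Let $a=|u|^{1/2}$ with $u\in L^p$. Interpolation and H\"older's inequality give $\norm{ae^{itk}a}\leq C\norm u_p|t|^{-\theta}$ for $0<|t|\leq t_0$. Choose a Schwartz function $\rho(x)=\int\zeta(t)e^{itx}dt$ with $\rho\geq\one_{[-1,1]}$ and $\zeta$ supported in $[-t_0,t_0]$. For $y\geq1$ and $\mu\in\R$,
\begin{equation}\label{eq:window}
a\,\one(|k+\mu|\leq y)\,a\leq\int\zeta(t)\,e^{it\mu/y}\,a\,e^{itk/y}a\,dt.
\end{equation}
Here we first take $a$ bounded, and then use monotone convergence. Bounded functions $u$ satisfy a trivial bound. Thus, for all $u\in L^p+L^\infty$ and $H=k$,
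\begin{equation}\label{eq:B1}
\sup_{\mu\in\R}\norm{a\,\one(|H+\mu|\leq y)}^2\leq C\norm u_*\,y^\theta.
\end{equation}
We have $|x-iy|^{-1}\leq2\sum_{m\geq0}(2^my)^{-1}\one(|x|\leq2^my)$. So, for any self-adjoint $H$, the bound~\eqref{eq:B1} for all $y\geq y_0$ implies
\begin{equation}\label{eq:B2}
\sup_{\mu\in\R}\norm{a\,|H+\mu-iy|^{-1/2}}^2\leq C'\norm u_*\,y^{\theta-1}\qquad\text{for }y\geq y_0.
\end{equation}
In particular, for large $y$, the construction of Step 1 in Section~\ref{sec:main} defines $h=k+V$. Formula~\eqref{eq:res} then holds for $h+\mu$, with $\norm B\leq1/2$ for all $\mu$.

\subsection*{Step 2. Proof of \eqref{H1}}
Since~\eqref{eq:B2} is uniform in $\mu$, it remains true when we add to $H$ a self-adjoint operator acting on other variables. In the coordinates $(x_1\pm x_2)/\sqrt2$, the operator $k_1+k_2$ is again a sum of two operators of the same type as $k$. Hence~\eqref{eq:B2} holds for $H=k_1+k_2$ with $a=|V(x_j)|^{1/2}$, and with $a=|u(x_1-x_2)|^{1/2}$.

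By the tensor product argument of Section~\ref{sec:main}, $H_2^0=h_1+h_2$ is the form sum of $k_1+k_2$ and $V(x_1)+V(x_2)$. For $a=|u(x_1-x_2)|^{1/2}$ and large $y$, its resolvent formula gives
$$\norm{a\,\one(|H_2^0+\mu|\leq y)}^2\leq2y^2\norm{a\,(H_2^0+\mu-iy)^{-1}}^2\leq C\norm u_*\,y^\theta.$$
So~\eqref{eq:B1}, and hence~\eqref{eq:B2}, hold for $H=H_2^0$. Taking $u=w$, we obtain
\begin{equation}\label{eq:wy}
\sup_{\mu\in\R}\norm{w_y(\mu)}\leq C\norm w_*\,y^{\theta-1}.
\end{equation}
This proves \eqref{H1} for large $y$.

\subsection*{Step 3. Proof of \eqref{H2} and \eqref{H3}}
Let $\chi$ be the indicator function of a ball. By~\eqref{eq:disp}, $\chi e^{itk}\chi$ is Hilbert--Schmidt for $0<|t|\leq t_0$. For $a=\chi$, the right side of~\eqref{eq:window} is thus a Bochner integral in the compact operators. It tends to zero in norm as $|\mu|\to\infty$, by the Riemann--Lebesgue lemma. It follows that, for every $f\in C_0(\R)$, the operator $\chi f(k+\mu)$ is compact and tends to zero as $|\mu|\to\infty$. By~\eqref{eq:res}, the same is true of $\chi(h+\mu-iy)^{-1}$, and hence of $\chi f(h+\mu)$.

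By~\eqref{eq:wy} we may assume that $w$ is bounded and compactly supported. Let $f(x)=|x-iy|^{-1/2}$. By Lemma~\ref{lem:freeze}, $K_1f(H_2^0+\mu)w$ is approximated, uniformly in $\mu$, by finite sums of terms
$$\big(K^i\otimes f(h+s_i+\mu)\big)\,w.$$
Up to a small error we can replace $K^i$ by $K^i\chi$ for a large ball. We have $\chi(x_1)w=\chi(x_1)\chi'(x_2)w$, where $\chi'$ is the indicator function of a larger ball. Each term then becomes
$$\big(K^i\chi\otimes f(h+s_i+\mu)\chi'\big)\,w,$$
which is compact and tends to zero as $|\mu|\to\infty$. The same argument applies to $K_2$, and the proof is complete.\qed

\end{document}
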